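\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pre}{\mathrm{pre}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}

\title{Bipartite Chain Graphs Have Readability $\Theta(\sqrt{n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The readability of a bipartite graph is the least $r$ for which the vertices can be labeled with strings of length at most $r$ so that the edges are exactly the suffix--prefix overlaps. Chikhi et al.\ ({\em Theoretical Computer Science}, 2020) placed the readability of the bipartite chain graph $C_{n,n}$ between $\Omega(\log n)$ and $\Oh(\sqrt n)$ and asked for the gap to be closed.

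We show that the answer is $\Theta(\sqrt n)$. The readability is at least $(\sqrt n+1)/2$ over any alphabet, and at most $\pi\sqrt{n/6}+\Oh(\log n)$ over three characters. The lower bound follows from a set-pair inequality for strings, which we prove with a random two-coloring of all strings. By a separate argument, we also show that the largest readability of a bipartite graph of maximum degree $k$ is $\Theta(2^k)$, answering another question from the same paper.
\end{abstract}

\section{Introduction}

A string $x$ {\em overlaps} a string $y$ if some non-empty suffix of $x$ is a prefix of $y$. Let $G=(V_s,V_p,E)$ be a bipartite graph. An {\em overlap labeling} of $G$ assigns a string $\ell(z)$ to each vertex $z$ in such a way that $(u,v)\in V_s\times V_p$ is an edge exactly when $\ell(u)$ overlaps $\ell(v)$. Its {\em length} is the length of its longest label. The {\em readability} $r(G)$ is the minimum length of an overlap labeling of $G$, with the alphabet chosen freely.

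The parameter was introduced by Chikhi, Medvedev, Milani\v{c} and Raskhodnikova~\cite{CMMR}. Their motivation came from genome assembly, where overlap graphs are built from a large number of short strings. Refining a construction of Braga and Meidanis~\cite{BM}, they showed that graphs of maximum degree $\Delta$ have readability at most $2^{\Delta}-1$. Their lower bounds for graphs with $n$ vertices in each part are $\Omega(n/\log n)$ for almost all graphs and $\Omega(n)$ for an explicit family.

Chikhi, Jovi\v{c}i\'c, Kratsch, Medvedev, Milani\v{c}, Raskhodnikova and Varma~\cite{CJK} then turned to families of sublinear readability, and in particular to bipartite chain graphs. For the chain graph with $n$ vertices in each part and no twins, they gave a labeling of length $\Oh(\sqrt n)$ and a lower bound of $\Omega(\log n)$. They singled out this gap as a main open question. To our knowledge, neither bound has been improved since.

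In this work we close the gap by raising the lower bound to $\Omega(\sqrt n)$. We also improve the constant in the upper bound, and we prove exponential lower bounds for general bipartite graphs.

\subsection{Our Results and Structure of the Paper}

Section~\ref{sec:prelim} fixes notation and recalls the basic facts that we need.

\paragraph{Tight bounds for bipartite chain graphs (Section~\ref{sec:chain}).}
In a {\em bipartite chain graph}, the neighborhoods of the vertices of $V_s$ are totally ordered by inclusion. The basic example is $C_{n,n}$, which has parts $\{s_1,\dots,s_n\}$ and $\{p_1,\dots,p_n\}$ and an edge $(s_i,p_j)$ whenever $i\le j$. Our main result is the following.

\begin{theorem}\label{thm:lower}
For every $n\ge 1$, we have $r(C_{n,n})\ge (\sqrt n+1)/2$.
\end{theorem}

Let $\varphi$ be Euler's totient function and let $\Phi(r)=\varphi(1)+\dots+\varphi(r)$. The construction in~\cite{CJK} labels $C_{n,n}$ with strings of length at most $r$ for $n\le\Phi(r)+1$. A different starting point for the same construction nearly doubles this range.

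\begin{theorem}\label{thm:upper}
If $n\le 2\Phi(r)-1$, then $C_{n,n}$ has an overlap labeling of length at most $r$ over an alphabet of size $3$. Consequently, $r(C_{n,n})\le \pi\sqrt{n/6}+\Oh(\log n)$.
\end{theorem}

The two theorems determine the readability of every bipartite chain graph up to a constant factor. They do not determine the constant, and we return to this point in Section~\ref{sec:conclusion}.

\begin{corollary}\label{cor:chain}
If $G$ is a bipartite chain graph in which the vertices of $V_s$ have exactly $k\ge1$ distinct non-zero degrees, then $r(G)=\Theta(\sqrt k)$.
\end{corollary}

\paragraph{A set-pair inequality for strings (Section~\ref{sec:lower}).}
We derive Theorem~\ref{thm:lower} from an inequality that makes no reference to a linear order. For a string $x$, let $\|x\|=\max\{|x|,1/2\}$. This is the length of $x$, except that the empty string counts as $1/2$.

\begin{theorem}\label{thm:pairs}
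Let $(x_1,y_1),\dots,(x_m,y_m)$ be pairs of strings such that
\begin{enumerate}
\item for all $i$, string $x_i$ does not overlap $y_i$, and
\item for all $i\ne j$, string $x_i$ overlaps $y_j$ or string $x_j$ overlaps $y_i$.
\end{enumerate}
Then
$$\sum_{i=1}^m\frac{1}{\|x_i\|\,\|y_i\|}\le 4.$$
\end{theorem}

The pairs $(\ta,\tb),(\tb,\tc),(\tc,\ta)$ show that $4$ cannot be replaced by a number smaller than $3$. Applied to vertex labels, the theorem gives a lower bound technique for arbitrary bipartite graphs.

\begin{corollary}\label{cor:nonedges}
Let $G$ be a bipartite graph with at least one edge. Suppose that $(u_1,v_1),\dots,(u_m,v_m)\in V_s\times V_p$ are non-edges and that, for all $i\ne j$, at least one of $(u_i,v_j)$ and $(u_j,v_i)$ is an edge. Then $r(G)\ge\sqrt m/2$.
\end{corollary}

\paragraph{Graphs without large bicliques (Section~\ref{sec:exp}).}
Our last theorem is independent of the others. It shows that a graph with many edges and no large complete bipartite subgraph needs very long labels.

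\begin{theorem}\label{thm:exp}
Let $t\ge1$, and let $G$ be a bipartite graph with $N$ vertices, $m\ge1$ edges, and no subgraph isomorphic to $K_{t+1,t+1}$. Then $r(G)\ge 4^{m/(tN)-1}$.
\end{theorem}

The conclusion of~\cite{CJK} asks how large the readability of a graph of maximum degree at most $k$ can be. Part (a) below answers this to within a factor of $4$, and part (b) improves the bound $\Omega(n/\log n)$ of~\cite{CMMR} exponentially.

\begin{corollary}\label{cor:exp}
\begin{enumerate}
\item[(a)] For every $k\ge1$, the largest readability of a bipartite graph of maximum degree at most $k$ is between $2^{k-2}$ and $2^k-1$.
\item[(b)] Almost all bipartite graphs with $n$ vertices in each part have readability at least $2^{(1/4-o(1))\,n/\log_2 n}$.
\end{enumerate}
\end{corollary}

\subsection{Technical Overview}

Suppose that every string is colored red or blue. If all suffixes of $x$ are blue and all prefixes of $y$ are red, then $x$ cannot overlap $y$. In this case, let us say that the coloring {\em certifies} the pair $(x,y)$. No coloring certifies two of the pairs in Theorem~\ref{thm:pairs}, so it suffices to find a random coloring that certifies each of them with large probability. This is the standard proof of Tuza's variant~\cite{Tuza} of the Bollob\'as set-pair inequality~\cite{Bol}. There the colors are independent and uniform. For strings of length $r$, such colors certify a pair with probability $4^{-r}$, which gives only a logarithmic lower bound on readability.

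To do better, we color the strings in order of increasing length and toss a coin only when it is needed. Coloring $w$ red is useless unless all its proper prefixes are red, and coloring it blue is useless unless all its proper suffixes are blue. So there is a real choice only when both conditions hold, and then we call $w$ {\em critical}. This length-by-length scheme is the classical way to construct bisections of a free monoid; see Sch\"utzenberger~\cite{Sch} and Lothaire~\cite[Chapter~5]{Lot}. We use no results from that theory.

The new ingredient is the bias of the coins. Let $p$ be the longest critical proper prefix of a critical string $w$, and let $s$ be its longest critical proper suffix. The strings $p$ and $s$ occupy disjoint parts of $w$. We can therefore make $w$ red with probability $|p|/|w|$ and still make it blue with probability at least $|s|/|w|$. These probabilities telescope along the prefixes of $y$ and along the suffixes of $x$, and the pair is certified with probability at least $1/(4|x||y|)$. The bias is suggested by the construction in~\cite{CJK}: its labels correspond to Farey fractions, and a mediant splits a Farey interval in exactly these proportions.

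Two sets of strings with no overlap from one to the other were recently studied by Zakharov~\cite{Zak}, who bounded the product of their densities. That is a different question from ours, where every individual non-overlapping pair has to be certified with large probability.

For Theorem~\ref{thm:exp}, we use the $P_4$-rule of~\cite{CMMR}. In the absence of large bicliques, it forces the overlap on most edges to be at least the sum of two recent shorter overlaps, one at each endpoint. Multiplying these inequalities over all edges gives exponential growth.

\section{Preliminaries}\label{sec:prelim}

We write $[k]$ for $\{1,\dots,k\}$. Prefixes and suffixes are always non-empty, and they are {\em proper} if they are shorter than the whole string. We denote the prefix and the suffix of $x$ of length $k$ by $\pre_k(x)$ and $\suf_k(x)$. The empty string $\varepsilon$ has no prefixes or suffixes and takes part in no overlap. The following fact is seen by comparing positions in $w$.

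\begin{fact}\label{fact:meet}
Let $p$ be a prefix and $s$ a suffix of a string $w$. If $k=|p|+|s|-|w|$ is positive, then $\suf_k(p)=\pre_k(s)$.
\end{fact}

Two vertices are {\em twins} if they lie in the same part and have equal neighborhoods. We use the following standard properties of readability.

\begin{lemma}[{\cite[Lemma~1]{CJK}}]\label{lem:basic}
Readability does not increase when passing to an induced subgraph, and it does not change when one of two twins is deleted. The readability of a disjoint union is the maximum of the readabilities of its terms.
\end{lemma}

\section{Readability of bipartite chain graphs}\label{sec:chain}

We prove Theorems~\ref{thm:pairs} and~\ref{thm:lower} in Section~\ref{sec:lower}, and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}.

\subsection{Lower bound}\label{sec:lower}

Fix a finite alphabet $\Sigma$ and an integer $r\ge1$. List all non-empty strings over $\Sigma$ of length at most $r$ as $w_1,\dots,w_T$, in order of non-decreasing length. We will color them red or blue, one at a time, in this order.

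\begin{definition}
A non-empty string is {\em critical} if all its proper prefixes are red and all its proper suffixes are blue. In particular, every string of length $1$ is critical. For $|w|\ge2$, let $\alpha(w)$ be the length of the longest critical proper prefix of $w$, and let $\beta(w)$ be the length of the longest critical proper suffix of $w$. For $|w|=1$, let $\alpha(w)=\beta(w)=1/2$.
\end{definition}

Whether $w$ is critical, and the values $\alpha(w)$ and $\beta(w)$, depend only on the colors of strings shorter than $w$. They are therefore known when $w$ is reached, and we color $w$ as follows.
\begin{enumerate}
\item[(R1)] If $w$ is critical, toss a fresh coin. Color $w$ red with probability $\alpha(w)/|w|$, and blue otherwise.
\item[(R2)] If $w$ is not critical, color it red if all its proper prefixes are red, and blue otherwise.
\end{enumerate}
Note that a non-critical string whose proper suffixes are all blue must have a blue proper prefix. Rule (R2) colors such a string blue.

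\begin{lemma}\label{lem:disjoint}
For every outcome of the coloring and every $w\in\{w_1,\dots,w_T\}$, we have $\alpha(w)+\beta(w)\le|w|$.
\end{lemma}

\begin{proof}
This is clear for $|w|=1$. For $|w|\ge2$, let $p$ be the longest critical proper prefix of $w$ and $s$ its longest critical proper suffix. Suppose that $k=|p|+|s|-|w|$ is positive. By Fact~\ref{fact:meet}, the strings $\suf_k(p)$ and $\pre_k(s)$ are the same string $z$. Since $|s|<|w|$, we have $k<|p|$. Thus $z$ is a proper suffix of the critical string $p$, and so it is blue. Since $|p|<|w|$, we also have $k<|s|$. Thus $z$ is a proper prefix of the critical string $s$, and so it is red. This is a contradiction.
\end{proof}

Consider the strings over $\Sigma$ of length at most $r$. Let $\cP$ be the set of those whose prefixes are all red, and let $\cS$ be the set of those whose suffixes are all blue. Both sets contain $\varepsilon$. Since no string has two colors, no member of $\cS$ overlaps a member of $\cP$. The next lemma is the heart of the proof.

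\begin{lemma}\label{lem:certify}
Let $x$ and $y$ be strings over $\Sigma$ of length at most $r$. If $x$ does not overlap $y$, then
$$\Pr[x\in\cS\text{ and }y\in\cP]\ge\frac{1}{4\,\|x\|\,\|y\|}.$$
\end{lemma}

\begin{proof}
For $0\le t\le T$, we define random variables $X_t$ and $Y_t$ that are determined by the colors of $w_1,\dots,w_t$.
\begin{itemize}
\item If some prefix of $y$ among $w_1,\dots,w_t$ is blue, then $Y_t=0$. Otherwise, $Y_t$ is the length of the longest critical prefix of $y$ among $w_1,\dots,w_t$, or $1/2$ if there is none.
\item If some suffix of $x$ among $w_1,\dots,w_t$ is red, then $X_t=0$. Otherwise, $X_t$ is the length of the longest critical suffix of $x$ among $w_1,\dots,w_t$, or $1/2$ if there is none.
\end{itemize}
Fix $t\in[T]$ and the colors of $w_1,\dots,w_{t-1}$, and let $\E'$ denote expectation conditioned on these colors. We claim that
\begin{equation}\label{eq:step}
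\E'[X_tY_t]\ge X_{t-1}Y_{t-1}.
\end{equation}
We may assume that $X_{t-1}$ and $Y_{t-1}$ are both positive. Let $w=w_t$. Because $x$ does not overlap $y$, the string $w$ is not both a prefix of $y$ and a suffix of $x$. If it is neither, then neither variable changes. Two cases remain.

\smallskip
\noindent{\em Case 1: $w$ is a prefix of $y$ and not a suffix of $x$.}
Then $X_t=X_{t-1}$. The prefixes of $y$ colored so far are exactly the proper prefixes of $w$. They are all red, since $Y_{t-1}>0$, and hence $Y_{t-1}=\alpha(w)$. If $w$ is not critical, then (R2) colors it red, and $Y_t=Y_{t-1}$. If $w$ is critical, then $Y_t=|w|$ when $w$ is red and $Y_t=0$ when $w$ is blue. By (R1),
$$\E'[Y_t]=\frac{\alpha(w)}{|w|}\cdot|w|=Y_{t-1}.$$

\noindent{\em Case 2: $w$ is a suffix of $x$ and not a prefix of $y$.}
Then $Y_t=Y_{t-1}$. The suffixes of $x$ colored so far are exactly the proper suffixes of $w$. They are all blue, since $X_{t-1}>0$, and hence $X_{t-1}=\beta(w)$. If $w$ is not critical, then (R2) colors it blue, and $X_t=X_{t-1}$. If $w$ is critical, then $X_t=|w|$ when $w$ is blue and $X_t=0$ when $w$ is red. By (R1) and Lemma~\ref{lem:disjoint},
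$$\E'[X_t]=\Big(1-\frac{\alpha(w)}{|w|}\Big)|w|=|w|-\alpha(w)\ge\beta(w)=X_{t-1}.$$

This proves~\eqref{eq:step}. Taking expectations and iterating, we get $\E[X_TY_T]\ge X_0Y_0=1/4$. The product $X_TY_T$ never exceeds $\|x\|\,\|y\|$, and it is zero unless $x\in\cS$ and $y\in\cP$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Choose $\Sigma$ and $r$ so that all the given strings are over $\Sigma$ and have length at most $r$. Let $A_i$ be the event that $x_i\in\cS$ and $y_i\in\cP$. If $A_i$ and $A_j$ both occur, then $x_i$ does not overlap $y_j$ and $x_j$ does not overlap $y_i$. By condition~2, the events $A_1,\dots,A_m$ are therefore pairwise disjoint. Condition~1 and Lemma~\ref{lem:certify} give
$$1\ge\sum_{i=1}^m\Pr[A_i]\ge\sum_{i=1}^m\frac{1}{4\,\|x_i\|\,\|y_i\|}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell$ be an overlap labeling of $C_{n,n}$ of length $r$. The graph has an edge, so $r\ge1$. Define $n+1$ pairs by
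$$(x_0,y_0)=(\ell(s_1),\varepsilon),\qquad (x_i,y_i)=(\ell(s_{i+1}),\ell(p_i))\ \text{ for }1\le i<n,\qquad (x_n,y_n)=(\varepsilon,\ell(p_n)).$$
Then $x_i$ overlaps $y_j$ if and only if $i<j$, so Theorem~\ref{thm:pairs} applies. The first and the last pair each contribute at least $2/r$ to the sum, and every other pair contributes at least $1/r^2$. Hence
$$\frac4r+\frac{n-1}{r^2}\le4,$$
which rearranges to $n\le(2r-1)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonedges}]
Take an overlap labeling $\ell$ of length $r=r(G)\ge1$. Theorem~\ref{thm:pairs}, applied to the pairs $(\ell(u_i),\ell(v_i))$, gives $m/r^2\le4$.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

We use the following notion and insertion lemma of Chikhi et al.~\cite{CJK}.

\begin{definition}
A sequence $(z_1,\dots,z_t)$ of strings is {\em forward-matching} if no $z_i$ has a proper prefix that is also its suffix, and $z_i$ overlaps $z_j$ exactly when $i\le j$.
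\end{definition}

\begin{lemma}[{\cite[Lemma~2]{CJK}}]\label{lem:insert}
A forward-matching sequence remains forward-matching when the concatenation $z_iz_{i+1}$ is inserted between two consecutive terms $z_i$ and $z_{i+1}$.
\end{lemma}

Giving both $s_i$ and $p_i$ the label $z_i$ turns a forward-matching sequence of $t$ strings into an overlap labeling of $C_{t,t}$. The construction in~\cite{CJK} starts from a sequence of three strings and inserts between them. We start from a longer sequence, which also uses the room on either side of those three.

\begin{lemma}\label{lem:sequence}
For every $r\ge1$, there is a forward-matching sequence of $2\Phi(r)-1$ strings over $\{\ta,\tb,\tc\}$, each of length at most $r$.
\end{lemma}

\begin{proof}
Start with
$$(\ta^{r-1}\tb,\ \dots,\ \ta\ta\tb,\ \ta\tb,\ \tb,\ \tb\tc,\ \tb\tc\tc,\ \dots,\ \tb\tc^{r-1}).$$
Every term has the form $\ta^i\tb\tc^j$. In such a string, a prefix without $\tb$ consists of $\ta$'s and a suffix without $\tb$ consists of $\tc$'s. So every overlap between two terms aligns their $\tb$'s. It follows that $\ta^i\tb\tc^j$ overlaps $\ta^{i'}\tb\tc^{j'}$ if and only if $i\ge i'$ and $j\le j'$, and that the common string is then $\ta^{i'}\tb\tc^j$. Hence the starting sequence is forward-matching. Now apply Lemma~\ref{lem:insert} for as long as some two consecutive terms have total length at most $r$.

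We count the terms from $\ta^{r-1}\tb$ to $\tb$, inclusive. To a term of length $k$ with $h$ occurrences of $\tb$, assign the fraction $h/k$. Initially the fractions are $1/r,1/(r-1),\dots,1/1$, and consecutive fractions $h/k$ and $h'/k'$ satisfy
\begin{equation}\label{eq:farey}
h'k-hk'=1.
\end{equation}
An insertion places $(h+h')/(k+k')$ between them and preserves~\eqref{eq:farey}. The fractions are thus always reduced and strictly increasing, and their denominators are at most $r$. In particular, only finitely many insertions take place.

At the end, consecutive fractions satisfy $k+k'>r$. If $f/g$ lies strictly between $h/k$ and $h'/k'$, then by~\eqref{eq:farey},
$$g=k(h'g-fk')+k'(fk-hg)\ge k+k'>r.$$
So the final list contains every reduced fraction in $[1/r,1]$ with denominator at most $r$. There are $\Phi(r)$ of these. The same count applies to the terms from $\tb\tc^{r-1}$ to $\tb$, read from right to left. The two halves share only the term $\tb$.
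\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first $n$ terms of the sequence in Lemma~\ref{lem:sequence} give the required labeling. Since $\Phi(r)=3r^2/\pi^2+\Oh(r\log r)$~\cite[Theorem~330]{HW}, the least $r$ with $2\Phi(r)-1\ge n$ is $\pi\sqrt{n/6}+\Oh(\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
Let $N_1\supsetneq\dots\supsetneq N_k$ be the distinct non-empty neighborhoods of vertices in $V_s$, and let $N_{k+1}=\emptyset$. The vertices in $N_j\setminus N_{j+1}$ are twins, and they belong to $N_i$ exactly when $i\le j$. Deleting the isolated vertices and all but one vertex from each class of twins therefore leaves $C_{k,k}$. By Lemma~\ref{lem:basic}, we have $r(G)=r(C_{k,k})$, and Theorems~\ref{thm:lower} and~\ref{thm:upper} apply.
\end{proof}

\section{Readability of graphs without large bicliques}\label{sec:exp}

In this section we prove Theorem~\ref{thm:exp}. Given an overlap labeling $\ell$ and an edge $(u,v)$, let $\ov(u,v)$ be the least $k\ge1$ with $\suf_k(\ell(u))=\pre_k(\ell(v))$. The following lemma is the $P_4$-rule of~\cite{CMMR}. We include its short proof.

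\begin{lemma}[\cite{CMMR}]\label{lem:p4}
Let $(u,v)$, $(u,v')$ and $(u',v)$ be edges, and let $(u',v')$ be a non-edge. If $\ov(u,v')$ and $\ov(u',v)$ are both at most $\ov(u,v)$, then $\ov(u,v')+\ov(u',v)\le\ov(u,v)$.
\end{lemma}

\begin{proof}
Let $w$ be the prefix of $\ell(v)$ of length $\ov(u,v)$, which is also a suffix of $\ell(u)$. The prefix $p$ of $w$ of length $\ov(u',v)$ is a suffix of $\ell(u')$. The suffix $s$ of $w$ of length $\ov(u,v')$ is a prefix of $\ell(v')$. If $|p|+|s|>|w|$, then $p$ overlaps $s$ by Fact~\ref{fact:meet}. Then $\ell(u')$ overlaps $\ell(v')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Fix an overlap labeling of length $r=r(G)\ge1$. Sort the edges by non-decreasing value of $\ov$, breaking ties arbitrarily. For a vertex $z$ of degree $d$, let $\lambda_1(z)\le\dots\le\lambda_d(z)$ be the values of $\ov$ on the edges at $z$, taken in this order. Set $\lambda_i(z)=1$ for $i\le0$. If $e$ is the $i$-th edge at $z$, define
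$$\rho(z,e)=\frac{\lambda_i(z)}{\lambda_{i-t}(z)}\ge1.$$
The product of these ratios at $z$ telescopes:
\begin{equation}\label{eq:vertex}
\prod_{e\ni z}\rho(z,e)=\prod_{i=d-t+1}^{d}\lambda_i(z)\le r^t.
\end{equation}

Call an edge {\em late} if, at both of its endpoints, at least $t$ edges precede it. At least $m-tN$ edges are late. Let $e=(u,v)$ be a late edge that is the $i$-th edge at $u$ and the $j$-th edge at $v$. Let $B$ consist of the other endpoints of edges number $i-t,\dots,i-1$ at $u$. Let $A$ consist of the other endpoints of edges number $j-t,\dots,j-1$ at $v$.

The sets $A\cup\{u\}$ and $B\cup\{v\}$ have size $t+1$, so there is a non-edge $(u',v')$ between them. As $u$ is adjacent to all of $B\cup\{v\}$ and $v$ is adjacent to all of $A\cup\{u\}$, we have $u'\in A$ and $v'\in B$. Lemma~\ref{lem:p4} gives
$$\ov(u,v)\ge\ov(u,v')+\ov(u',v)\ge\lambda_{i-t}(u)+\lambda_{j-t}(v)\ge2\sqrt{\lambda_{i-t}(u)\,\lambda_{j-t}(v)}.$$
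Since $\lambda_i(u)=\lambda_j(v)=\ov(u,v)$, this means that $\rho(u,e)\rho(v,e)\ge4$. Multiplying~\eqref{eq:vertex} over all vertices, we obtain $r^{tN}\ge4^{m-tN}$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
(a) The upper bound $2^k-1$ is proved in~\cite[Section~3.2]{CMMR}. For the lower bound, take a prime $q\ge k$, and let both parts be copies of $[k]\times\mathbb{Z}_q$. Join $(x,y)\in V_s$ to $(a,b)\in V_p$ when $y\equiv ax+b\pmod q$. This graph is $k$-regular. It contains no $K_{2,2}$, because two distinct lines over $\mathbb{Z}_q$ share at most one point. Theorem~\ref{thm:exp} with $t=1$ and $m/N=k/2$ shows that its readability is at least $2^{k-2}$.

(b) Choose a bipartite graph with $n$ vertices in each part uniformly at random, and let $h=\lceil2\log_2n\rceil$. The expected number of copies of $K_{h,h}$ is
$$\binom nh^2\,2^{-h^2}\le\frac{n^{2h}\,2^{-h^2}}{(h!)^2}\le\frac1{(h!)^2}=o(1).$$
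So with probability $1-o(1)$ the graph contains no $K_{h,h}$ and has $(1/2-o(1))n^2$ or more edges. Now apply Theorem~\ref{thm:exp} with $N=2n$ and $t=h-1\le2\log_2n$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the readability of $C_{n,n}$ is $\Theta(\sqrt n)$ and that no alphabet does better than three characters by more than a constant factor. We have not determined the leading constant: our two bounds differ asymptotically by a factor of $2\pi/\sqrt6\approx2.57$. We know of no labeling shorter than the one in Theorem~\ref{thm:upper}, and we ask whether
$$r(C_{n,n})=\min\{r\ge1 \mid 2\Phi(r)-1\ge n\}$$
for all $n$. A proof would have to use the linear order of the chain graph beyond the hypotheses of Theorem~\ref{thm:pairs}. Already for $r=1$ those hypotheses allow three pairs, whereas a chain graph supplies only two.

For general graphs with $n$ vertices in each part, the largest readability is now known to lie between $2^{\Omega(n/\log n)}$ and $2^n$. It would be interesting to find the order of the exponent.

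\end{document}
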